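# The proportion of totients with multiplicity $k$

Claude

*Autonomous unpublished manuscript*

## Abstract

Ford proved Sierpiński's conjecture that every integer $k\geqslant 2$ is the number of solutions of $\phi(n)=m$ for some $m$. We strengthen this theorem by showing that such $m$ form a proportion at least $k^{-C}$ of the totients up to $x$, as soon as $x\geqslant\exp\exp(C\sqrt{\log k})$. Here $C$ is an absolute constant. We also show that the proportion is at most $k^{-1+o(1)}$, so the lower bound is best possible apart from the value of $C$. The proofs are unconditional.

## 1. Introduction

Let $A(m)$, the multiplicity of $m$, be the number of solutions of $\phi(n)=m$, where $\phi$ is Euler's function. Write $V(x)$ for the number of totients (values of $\phi$) up to $x$, and $V_k(x)$ for the number of these with multiplicity $k$. Carmichael's conjecture that multiplicity 1 never occurs is still open. Sierpiński conjectured that every multiplicity $k\geqslant2$ does occur. This was derived from Hypothesis H by Schinzel [15], proved for even $k$ by Ford and Konyagin [8], and proved for all $k$ by Ford [7].

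Erdős [5] showed that a multiplicity which occurs once occurs infinitely often. More precisely, by [6, Th. 2], if $A(d)=k$ then

$$V_k(x)\gg_\varepsilon d^{-1-\varepsilon}V(x)\qquad(x\geqslant x_0(d)).\tag{1.1}$$

Thus each $k\geqslant 2$ accounts for a positive proportion of totients [7, Cor. 3]. However, the number $d$ in [7] is reached after about $k/2$ applications of Chen's theorem, and no estimate for the proportion is given. The recent asymptotic formula for $V(x)$ in [11] does not supply one either. Computations in [6] suggest a proportion of about $k^{-2}$, although it is noted there that certain special $k$ are much more frequent. We prove a power lower bound for every $k$.

THEOREM 1. *There is an absolute constant $C$ such that*

$$V_k(x)\geqslant k^{-C}V(x)$$

*for every integer $k\geqslant2$ and every $x\geqslant\exp\exp(C\sqrt{\log k})$.*

The proof does not use the results of [7]. In the opposite direction we have the following.

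THEOREM 2. *Uniformly for $k\geqslant2$ and $x\geqslant1$,*

$$\sum_{j\geqslant k}V_j(x)\leqslant k^{-1}\exp\{O(\sqrt{\log k})\}\,V(x).$$

A bound of this shape was stated in the 1998 version of [6], but its proof contained an error. The corrected version [6, Th. 3] bounds the proportion by $O(\exp\{-\frac14(\log\log k)^2\})$. The exponent $-1$ in Theorem 2 is optimal, by (1.1) and the result of [12] that $A(d)>d^{1-\varepsilon}$ infinitely often.

COROLLARY 3. *For every sufficiently large $k$ and every $x$ in the range of Theorem 1,*

$$\log\frac{V(x)}{V_k(x)}\asymp\log k.$$

Summing over $k\leqslant j<2k$ in Theorem 2 shows that the exponent $C$ cannot be less than 2. It is natural to expect that $2+o(1)$ is admissible. We do not prove this, and we have not computed $C$.

The proof of Theorem 1 has two parts. Rather than look for one small $d$ to insert in (1.1), in Part I we construct many large $d$ with $A(d)=k$, whose reciprocal sum is at least $k^{-O(1)}$. In Part II we extend (1.1) to such families.

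The construction rests on an addition rule. Suppose $u_1,\ldots,u_t$ divide $m$, and all the numbers $y_i+1$ and $u_iy_in+1$ are prime. If no other primes interfere, then

$$A(mny_1\cdots y_t)=A(m/u_1)+\cdots+A(m/u_t).$$

Take $s\approx\sqrt{\log k}$. With $O(s)$ large prime factors we build a number $m$ for which $A(m/u)$ can be made equal to $GF$. Here $G$ is any "digit" below $2^s$, and $F$ is any member of a set of "place values". We cannot compute the place values, but we can show that they are closely spaced on a logarithmic scale. Hence $k$ is a sum of $O(s)$ terms $GF$. Altogether there are $O(s)$ large factors, each costing $e^{-O(s)}$ in the reciprocal sum. Sieve methods only guarantee that a positive proportion of the divisors $u$ can be used, and the Sauer–Shelah lemma shows that this is enough.

Prescribing a pattern of primes with the help of almost primes, and excluding all other primes by an upper bound sieve, is the method of [8]. Our use of overlapping sets of positive density is in the spirit of Elliott [3]. Part II and the proof of Theorem 2 adapt methods of Maier and Pomerance [10] and Ford [6].

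Section 2 collects known results. Parts I and II occupy Sections 3 and 4, and Theorem 2 is proved in Section 5.

We write $\log_j$ for the $j$th iterated logarithm, $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, and $\tau(n)$ for the number of divisors. The functions $\Omega(n)$ and $\Omega(n,U,T)$ count, with multiplicity, all prime factors of $n$ and those in $(U,T]$. The letters $p,q,r,\varpi$ denote primes. Implied constants are absolute unless indicated. Numbered references to [6] are to the revised version.

## 2. Preliminary lemmas

LEMMA 2.1. *Fix $h\geqslant0$ and $0<\eta<1$. Let $b_1,\ldots,b_h\leqslant b$ be distinct positive integers, let $F(v)=v\prod_i(b_iv+1)$, and let $\nu(\varpi)$ be the number of roots of $F$ modulo $\varpi$. For $w\geqslant2$, the number of $v\leqslant w$ with $P^-(F(v))>w^\eta$ is*

$$\ll_{h,\eta}\frac{w}{(\log w)^{h+1}}\prod_\varpi\Big(1+\frac1\varpi\Big)^{h+1-\nu(\varpi)}\ll_{h,\eta}\frac{w(\log_2 10b)^h}{(\log w)^{h+1}}.$$

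*Proof.* This follows from the upper bound sieve [9, Th. 2.2]. □

LEMMA 2.2. *There is an absolute constant $c>0$ with the following property. For each large $x$ there is an integer $f_0\leqslant\exp\sqrt{\log x}$, divisible neither by $16$ nor by the square of an odd prime, such that $f_0\gg_J(\log x)^J$ for every $J$, and*

$$\sum_{f\leqslant x^{1/3},\ f_0\nmid f}\ \max_{2\leqslant t\leqslant x}\Big|\pi(t;f,1)-\frac{\operatorname{li}t}{\phi(f)}\Big|\ll xe^{-c\sqrt{\log x}}.$$

*Proof.* This is the Bombieri–Vinogradov theorem with the exceptional modulus removed, together with Siegel's theorem. See [1, Chs. 20, 21, 28] or [2, Lemma 2.2]. If there is no exceptional modulus, let $f_0$ be the largest prime up to $\exp\sqrt{\log x}$. □

Following [6], for $S\geqslant e^e$ call a prime $p$ *$S$-normal* if $\Omega(p-1,1,S)\leqslant2\log_2S$ and

$$|\Omega(p-1,U,T)-(\log_2T-\log_2U)|<\sqrt{\log_2S\log_2T}\qquad(S\leqslant U<T\leqslant p-1).$$

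LEMMA 2.3. *For $x\geqslant 3$, the number of primes $p\leqslant x$ which are not $S$-normal is*

$$\ll\frac{x(\log_2x)^5}{\log x}(\log S)^{-1/6}.$$

*For large $x\geqslant S$, the number of totients up to $x$ having a preimage divisible by a prime which is not $S$-normal is at most*

$$\frac{x}{\log x}(\log S)^{-1/6}\exp\{O((\log_3x)^2)\}.$$

*Proof.* Combine Lemmas 2.6 and 2.8 and Theorem 1 of [6]. □

Put $a_j=(j+1)\log(j+1)-j\log j-1>0$ for $j\geqslant1$, and define $\varrho=0.5425\ldots$ by $\sum a_j\varrho^j=1$. Let $g_0=1$ and $g_i=\sum_{j=1}^ia_jg_{i-j}$. For large $x$ put

$$\ell=\log_2x,\qquad L=\Big\lfloor\frac{\log_3x-\log_4x}{|\log\varrho|}\Big\rfloor,$$

so that $\ell\varrho^L\asymp L$. With $x_0=\ell$, let $\mathscr S_R$ be the set of $(x_1,\ldots,x_R)$ satisfying

$$\theta_i:=x_i-\sum_{j=1}^{R-i}a_jx_{i+j}\geqslant0\qquad(0\leqslant i\leqslant R).\tag{2.1}$$

Then $x_i=\sum_{j=i}^Rg_{j-i}\theta_j$ for $0\leqslant i\leqslant R$. Taking $\theta_1,\ldots,\theta_R$ as coordinates, as in [11], we see that $\mathscr S_R$ is a simplex of volume

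$$G_R=\frac{\ell^R}{R!\,g_1\cdots g_R},\qquad G_0=1.$$

LEMMA 2.4. *We have $g_j\asymp\varrho^{-j}$ and $V(x)\asymp xG_L/\log x$. The part of $\mathscr S_R$ on which $x_0\geqslant x_1\geqslant\cdots\geqslant x_R$ has volume $\gg G_R$.*

*Proof.* See Theorem 1, Lemmas 3.4 and 3.7, and Corollary 3.5 of [6]. □

It follows that $G_R/G_{R-1}\asymp(L/R)\varrho^{R-L}$. Hence

$$\sum_{R\geqslant0}G_R\ll G_L,\qquad G_{L-M}\geqslant e^{-O(M^2)}G_L\quad(0\leqslant M\leqslant L).\tag{2.2}$$

## 3. Proof of Theorem 1, Part I

The object of this section is the following lemma.

LEMMA 3.1. *Let $s$ be a sufficiently large integer and $2\leqslant k\leqslant e^{s^2}$. There is a set $\mathscr D$ of integers $d$, each satisfying $A(d)=k$, $\log_2(3d)\ll s$ and $\log\tau(d)\ll s$, such that*

$$\sum_{d\in\mathscr D}\frac1d\geqslant e^{-O(s^2)}.$$

We begin with the place values. The next proof uses pigeonhole arguments of Prachar [13] and Erdős [4].

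LEMMA 3.2. *Fix $K\geqslant1$, let $s$ be large in terms of $K$, and put $E=\lceil s^{9/5}\rceil$. There is an integer $B$ with $\log B\ll s^{1/5}$ such that*

(i) *$A(2B^j)\geqslant e^{s^2}$ for $j>E$;*

(ii) *$A(2B^{j'})\leqslant2^{s/4}A(2B^j)$ for $0\leqslant j\leqslant s^2$ and $j\leqslant j'\leqslant j+K$.*

*Proof.* A positive proportion of the integers $c\in(s^6,2s^6]$ have $P^+(c)\leqslant s^{1/5}$. By the Bombieri–Vinogradov theorem, there are $\gg s^{20}/\log s$ pairs $(c,l)$, with $c$ of this kind, for which $cl+1$ is a prime up to $s^{20}$. So some $l\leqslant s^{14}$ occurs $\gg s^6/\log s$ times.

Let $\mathscr Q$ consist of the primes up to $s^{1/5}$ and the prime factors of $l,\phi(l),\phi(\phi(l)),\ldots$. This sequence reaches 1 in $O(\log s)$ steps, so $\sum_{q\in\mathscr Q}\log q\ll s^{1/5}$. Call an integer a $\mathscr Q$-number if all its prime factors lie in $\mathscr Q$. Then $q-1$ is a $\mathscr Q$-number for every $q\in\mathscr Q$, and $p-1$ is a $\mathscr Q$-number for at least $s^4$ primes $p\leqslant s^{20}$ outside $\mathscr Q$.

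With $t=\lceil s^2/\log s\rceil$, there are at least $(s^4/t)^t\geqslant e^{2s^2}$ products of $t$ distinct such primes $p$. Their totients are $\mathscr Q$-numbers of size $e^{O(s^2)}$, of which there are at most $s^{O(|\mathscr Q|)}\leqslant e^{s^2}$. Hence one value $M=\prod q^{\alpha_q}$ is taken at least $e^{s^2}$ times. Put

$$B=\prod_{q\in\mathscr Q}(q-1)q^{\lceil\alpha_q/E\rceil}.$$

Then $B$ is a $\mathscr Q$-number, $\log B\ll s^{1/5}$ and $M\mid B^E$.

For a $\mathscr Q$-number $w$, let $\Phi(w)$ count the $n$ which have no prime factor in $\mathscr Q$ and satisfy $\phi(n)\mid w$. Such $n$ are square-free. We claim that

$$\Phi(B^{\max(j-1,0)})\leqslant A(2B^j)\leqslant2^{|\mathscr Q|}\Phi(2B^j).\tag{3.1}$$

The first inequality is trivial for $j=0$. Otherwise, if $n$ is counted on the left, then $2B^j=\phi(n)w'\prod_{\mathscr Q}(q-1)$ for a $\mathscr Q$-number $w'$, and $nw'\prod_{\mathscr Q}q$ is a preimage of $2B^j$. The second inequality holds because an integer is determined by its totient and its set of prime factors. Since $\Phi(M)\geqslant e^{s^2}$, (i) follows.

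Let $q\in\mathscr Q$. If $n$ is counted by $\Phi(qw)$ but not by $\Phi(w)$, then $q\mid p-1$ for some $p\mid n$, and $n/p$ is counted by $\Phi(w)$. Thus $\Phi(qw)\leqslant2\tau(qw)\Phi(w)$. Iterating this and using (3.1), we obtain

$$\frac{A(2B^{j'})}{A(2B^j)}\leqslant2^{|\mathscr Q|}\big(2\tau(2B^{j'})\big)^{\Omega(2B^{K+1})}\leqslant\exp\{O_K(s^{2/5}\log s)\},$$

which gives (ii). □

Fix a sufficiently small absolute constant $\eta>0$, and let

$$\mathscr H(Y)=\{y\in(Y,2Y]:y+1\text{ prime},\ P^-(y/2)>Y^\eta\}.$$

The fundamental lemma of the sieve [9, Th. 2.5] and the Bombieri–Vinogradov theorem give $|\mathscr H(Y)|\gg Y/\log^2Y$ for large $Y$. Put

$$X=Y^{10},\qquad\mathscr N=\{n\in(X,2X]:P^-(n)>X^\eta\},$$

so that $|\mathscr N|\asymp X/\log X$. Let $f_0$ be given by Lemma 2.2 with $x=XY\exp\{2(\log X)^{1/3}\}$. Call a positive integer $u$ *admissible* if $\log u\leqslant(\log X)^{1/3}$ and $(u,f_0)\leqslant\log X$.

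LEMMA 3.3. *There is an absolute constant $\delta>0$ such that, for large $Y$ and every admissible $u$, the set*

$$\mathscr N_u=\{n\in\mathscr N:uyn+1\text{ is prime for at least }\delta Y/\log^3Y\text{ values }y\in\mathscr H(Y)\}$$

*has at least $\delta|\mathscr N|$ elements.*

*Proof.* Let $T(n)$ be the number of $y\in\mathscr H(Y)$ with $uyn+1$ prime, and put $\mu=uY/(\phi(u)\log^3Y)$. By the Cauchy–Schwarz inequality, it suffices to prove that

$$\sum_{n\in\mathscr N}T(n)\gg\mu|\mathscr N|,\qquad\sum_{n\in\mathscr N}T(n)^2\ll\mu^2|\mathscr N|.\tag{3.2}$$

For each $y$, sift the set $\{n\in(X,2X]:uyn+1\text{ prime}\}$ by the primes up to $X^\eta$. Write the number of its elements divisible by $c$ as

$$\frac{\operatorname{li}(2uyX+1)-\operatorname{li}(uyX+1)}{\phi(uyc)}+R(y,c).$$

The local density at $\varpi$ is $1/\varpi$ if $\varpi\mid uy$ and $1/(\varpi-1)$ otherwise. Since $y$ is even and $\eta$ is small, the fundamental lemma shows that at least

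$$c_0\frac{u}{\phi(u)}\frac X{\log^2X}-\sum_{c\leqslant X^{1/5}}|R(y,c)|$$

elements remain, where $c_0>0$ is absolute.

Now sum over $y$. A modulus $uyc$ arises from $O(1)$ pairs $(y,c)$, because it has $O(1)$ prime factors above $Y^\eta$. By Lemma 2.2, the terms with $f_0\nmid uyc$ contribute $O(XY/\log^5X)$.

In the other terms, $c$ is a multiple of $f_1=f_0/(f_0,uy)$. Since $f_0<Y^\eta$, we have $(f_0,uy)\leqslant2\log X$, and so $f_1\geqslant\log^{10}X$. The trivial bound $R(y,c)\ll X(\log X)/c$ shows that these terms also contribute $O(XY/\log^5X)$. This proves the first part of (3.2).

Next, Lemma 2.1 in the variable $y/2$ gives

$$T(n)\ll\mu\,\frac{un-1}{\phi(un-1)}.$$

The square of the last fraction is $\ll\sum_{c\mid un-1}\tau(c)/c$, and the terms with $c>X^{1/2}$ total $O(1)$. By the upper bound sieve, each $c\leqslant X^{1/2}$ divides $un-1$ for $O(|\mathscr N|/\phi(c))$ values $n\in\mathscr N$. The second part of (3.2) follows. □

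Put $K=\lceil2/\delta\rceil$, and call admissible numbers $u,u'$ *compatible* if $|\mathscr N_u\cap\mathscr N_{u'}|\geqslant|\mathscr N|/K^2$. Inclusion–exclusion and averaging, respectively, give two consequences of Lemma 3.3.

(a) *Among any $K$ admissible numbers, two are compatible.*

(b) *For any finite family of admissible numbers $u$, at least $\delta|\mathscr N|/2$ integers $n$ lie in $\mathscr N_u$ for a proportion at least $\delta/2$ of the family.*

The next lemma excludes unwanted primes. Let $\mathscr R(D)$ be the set of primes $r$ with $r-1\mid D$.

LEMMA 3.4. *Suppose $w$ is large, $\log D\leqslant\log^2w$ and $\tau(D)\leqslant(\log w)^{1/4}$. Let $b_1,\ldots,b_h$ be distinct divisors of $D$, where $0\leqslant h\leqslant2$. Let $\mathscr V$ be a set of at least $w(\log w)^{-h-3/2}$ integers $v\in(w,2w]$, each with $P^-(v)>w^\eta$ and with every $b_iv+1$ prime. Then at least half of the $v\in\mathscr V$ satisfy*

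(i) *$v$ is coprime to $D$ and to every prime in $\mathscr R(D)$, and no $b_iv+1$ divides $D$;*

(ii) *$\mathscr R(Dv)=\mathscr R(D)\cup\{b_1v+1,\ldots,b_hv+1\}$.*

*Proof.* Condition (i) fails for $O(w^{1-\eta}\log^2w)$ values of $v$. If (i) holds and (ii) fails, then $v=v_1v_2$ with $v_1>1$, and $cv_1+1$ is prime for some $c\mid D$, where $(c,v_2)$ is none of the pairs $(b_i,1)$. As $v_2$ is coprime to $D$, the numbers $c,b_1v_2,\ldots,b_hv_2$ are distinct.

Apply Lemma 2.1 in the variable $v_1$, noting that $2w/v_2\geqslant w^\eta$. Since $\sum1/v_2\ll1$, the number of such $v$ is

$$\ll\tau(D)\frac{w(\log_2w)^3}{(\log w)^{h+2}}=o(|\mathscr V|).\qquad\square$$

*Proof of Lemma* 3.1. For $k\leqslant5$ take $\mathscr D=\{2^{k-2}\}$. Suppose $k\geqslant6$, and take $B$ and $E$ from Lemma 3.2. Let $\mathscr B$ be the list consisting of the number 3 and of $K$ copies of $B^{2^j}$ for each $j\geqslant0$ with $2^j\leqslant2E$. With $C_1$ a large constant, put

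$$D_0=2^{s^2}\prod_{b\in\mathscr B}b^K,\qquad N=\lceil14K/\delta\rceil s,\qquad\log Z=e^{C_1s},\qquad\log Y=\log^4Z.$$

Then $|\mathscr B|\ll\log s$, $\log D_0\ll s^2$ and $\log\tau(D_0)\ll s$.

We shall choose $O(s)$ numbers in succession. Each is a *small token* $z\in\mathscr H(Z)$, a *node* $n\in\mathscr N$, or a *large token* $y\in\mathscr H(Y)$, and the small tokens come first. Let $v$ be $z/2$, $n$ or $y/2$ accordingly. Starting from $D=D_0$, we require at each stage that $v$ satisfy the conclusions of Lemma 3.4, and then replace $D$ by $Dv$.

Each $v$ has $O(1)$ prime factors, so $\tau(D)\leqslant e^{O(s)}$ throughout, with a constant independent of $C_1$. The hypotheses on $D$ in Lemma 3.4 therefore hold if $C_1$ is large enough. The prime factors of each $v$ exceed $D_0+1$.

Every node $n$ will receive a list of *options* $u$, possibly with repetitions, such that $n\in\mathscr N_u$. An option is a product of distinct small tokens and a divisor of $\prod b^K$, which we call its *coefficient*.

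*Step* 1. Choose small tokens $z_1,\ldots,z_N,z_1',\ldots,z_N'$ whose odd parts are coprime to $f_0$. This condition removes only $O(Z^{1-\eta}\log^2Z)$ elements of $\mathscr H(Z)$. Lemma 3.4 is used with $h=1$ and $b_1=2$.

Every possible option $u$ now satisfies $\log u\ll s\log Z$ and $(u,f_0)\leqslant24B$, and so is admissible. For the nodes in Steps 2–4, Lemma 3.4 is used with $h=0$.

*Step* 2. For $H\subseteq\{1,\ldots,N\}$ write $z_H=\prod_{j\in H}z_j$. By (b), choose a node $n_1$ for which the family

$$\mathscr E=\{H:n_1\in\mathscr N_{z_H}\}$$

has at least $\delta2^{N-1}$ members. This exceeds $\sum_{i<N/3}\binom Ni$. By the Sauer–Shelah lemma ([14], [16]), there is a set $I$ with $|I|\geqslant N/3$, every subset of which has the form $H\cap I$ with $H\in\mathscr E$. Split $I$ into two sets $I_1,I_2$, each of size at least $N/7$. The options of $n_1$ are specified in Step 5.

*Step* 3. By (b), choose a node $n_2$ which lies in $\mathscr N_{z_jz_j'}$ for at least $\delta N/14\geqslant Ks$ indices $j\in I_1$. Join two of these indices when their tokens $z_j'$ are compatible.

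Repeatedly remove a longest path from this graph. The final vertices of the removed paths are pairwise nonadjacent, so by (a) there are fewer than $K$ paths. Hence there is a path on $s$ vertices, which we relabel $1,\ldots,s$.

Give $n_2$ the options $z_jz_j'$ for $1\leqslant j\leqslant s$. For each $1\leqslant j<s$, choose a *path node* in $\mathscr N_{z_j'}\cap\mathscr N_{z_{j+1}'}$ and give it the three options $z_j',z_j',z_{j+1}'$.

*Step* 4. To each entry $b$ of $\mathscr B$ allot $K$ tokens $z_{b,1},\ldots,z_{b,K}$ from $\{z_j:j\in I_2\}$, using no token twice. By (a), there are $i<i'$, depending on the entry, such that $b^iz_{b,i}$ and $b^{i'}z_{b,i'}$ are compatible. Choose a *switch node* having these two options. Put

$$W=2\prod_{b\in\mathscr B}b^{i'}.$$

*Step* 5. A *selection* is a choice of one option from the list of each node, such that no small token occurs twice. Its *weight* is $A(W/a)$, where $a$ is the product of the coefficients of the chosen options. We choose the options of $n_1$ so that the total weight of all selections is $k$.

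Let $0\leqslant G<2^s$, and let $\mathscr B'$ be a sublist of $\mathscr B$. By Step 2, there is an $H\in\mathscr E$ with the following properties:

- for $1\leqslant j\leqslant s$, the token $z_j$ occurs in $z_H$ exactly when $2^{j-1}$ is absent from the binary expansion of $G$;
- for each $b\in\mathscr B$, exactly one of $z_{b,i},z_{b,i'}$ occurs in $z_H$, and it is $z_{b,i'}$ exactly when $b\in\mathscr B'$.

Suppose $n_1$ takes the option $z_H$. The choices at the switch nodes are forced, and they give the weight

$$F=A\Big(2\prod_{b\in\mathscr B'}b^{i'-i}\Big).\tag{3.3}$$

The node $n_2$ must take some $z_jz_j'$ with $2^{j-1}$ present in $G$. The path nodes numbered $j-1,\ldots,1$ must then take one of their first two options, and the remaining path nodes must take their third. This gives $2^{j-1}$ selections. Therefore the option $z_H$ contributes total weight $GF$.

It remains to write $k$ as a sum of at most $3s+2$ such products. A copy of $B^{2^j}$ contributes to (3.3) an exponent of $B$ between $2^j$ and $K2^j$, while the copies with smaller $j$ contribute at least $K(2^j-1)$ together. By induction, the attainable exponents of $B$ start at 0 and have gaps at most $K$. The largest lies in $(E,s^2]$. Since $A(2)=3$, Lemma 3.2 shows that for every $T\in[3,k)$ some value (3.3) satisfies $2^{-s/4}T\leqslant F\leqslant T$.

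Start with the remainder $R=k-6$. While $R\geqslant2^s$, take such an $F$ for $T=2^{-s/2}R$ and subtract $GF$, where $G=\lfloor R/F\rfloor<2^s$. The new remainder is less than $2^{-s/2}R$. After at most $3s$ subtractions we have $0\leqslant R<2^s$.

The values (3.3) include $A(2)=3$ and $A(2\cdot3^g)$ for some $g\geqslant1$. The preimages of $2\cdot3^g$ are $3^{g+1}$ and its double, together with $2\cdot3^g+1$ and its double when that number is prime. So $A(2\cdot3^g)$ is 2 or 4. In either case $R+6=3G_1+A(2\cdot3^g)G_2$ with $0\leqslant G_1,G_2<2^s$.

Give $n_1$ one option $z_H$ for each term of the resulting expression for $k$.

*Step* 6. For each node $n$ and each entry $u$ of its list, choose a new large token $y$ with $uyn+1$ prime. As $n\in\mathscr N_u$, Lemma 3.4 applies with $h=2$, $b_1=2$ and $b_2=2un$.

Let $d$ be the product of $W$, all the tokens and all the nodes. Then $d$ divides the final value of $D$, so $\log_2(3d)\ll s$ and $\log\tau(d)\ll s$. We claim that $A(d)=k$.

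By Lemma 3.4, the primes in $\mathscr R(D)\setminus\mathscr R(D_0)$ are the numbers $z+1$ and $y+1$ for the tokens, and the numbers $uyn+1$ of Step 6. None of them divides $D$, so none can divide a preimage of $d$ to the second power. The numbers $v$ are pairwise coprime, and powers of primes in $\mathscr R(D_0)$ contribute no prime factor of any $v$ to the totient. Consequently, if $\phi(m)=d$, each $v$ divides $r-1$ for exactly one prime $r\mid m$.

It follows that $m$ contains exactly one prime $uyn+1$ for each node, that the corresponding options form a selection, and that $m$ contains $z+1$ or $y+1$ for exactly those tokens not used by these primes. The rest of $m$ is a preimage of $W/a$. Conversely, every selection and every preimage of $W/a$ give a preimage of $d$. Hence $A(d)$ is the total weight of the selections, which is $k$.

Finally, make all choices other than those of the numbers $v$ by fixed rules, and let $\mathscr D$ be the set of all $d$ obtained. At each stage the permitted values of $v$ have reciprocal sum at least $(\log X)^{-4}$. The sum of $1/d$ over all sequences of choices is thus at least

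$$D_0^{-1}(\log X)^{-O(s)}=e^{-O(s^2)}.$$

Given $d$, the sequence is determined by assigning each of the $O(s)$ prime factors exceeding $D_0$ to a stage. So each $d$ arises at most $s^{O(s)}$ times, and the lemma follows. □

## 4. Part II, the passage to a proportion of all totients

We multiply each $d\in\mathscr D$ by many totients without changing its multiplicity. The next lemma is a variant of [6, Lemma 5.1], with a dependence on $d$ suited to our purpose.

LEMMA 4.1. *Let $P_0,\ldots,P_h\geqslant3$ satisfy $P_j\geqslant2P_{j+1}$, and put $x_j=\log_2P_j$. Suppose $x_0$ is large, $h\leqslant x_0$, $\sigma\geqslant\sqrt{x_0}$, $d^2\leqslant\exp\exp\sigma$ and $\tau(d)\leqslant e^\sigma$. Choose primes $p_j\in(P_j,2P_j]$ uniformly and independently. The probability that*

$$\phi(n)=d(p_0-1)\cdots(p_h-1)\tag{4.1}$$

*has a solution with $p_0\nmid n$ is*

$$\ll x_0^6e^{-\sigma/6}+\exp\Big\{-x_0+\sum_{j=1}^ha_jx_j+O\big((h+1)^3\sqrt{\sigma x_0}\big)\Big\}.$$

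*Proof.* We may assume $x_0\geqslant2\sigma$, as otherwise the bound is trivial. Put $S=\exp\exp\sigma$, $\Delta=(h+1)^3\sqrt{\sigma x_0}$ and $m=\prod(p_j-1)$.

By Lemma 2.3, the first term of the bound accounts for tuples in which some $p_j$ is not $S$-normal. For the other tuples, $\Omega(p_j-1)\ll\max(x_j,\sigma)$.

We also discard tuples for which $q^2\mid m$ or $q(q-1)\mid dm$ for some $q>S$. The proportion of integers $m\leqslant\prod2P_j$ with this property is $O(d/S)$, and each comes from at most $(h+1)^{\Omega(m)}\leqslant\exp\{O(x_0^3)\}$ normal tuples. Their probability is therefore at most $S^{-1/2}\exp\{O(x_0^3)\}\leqslant e^{-\sigma}$.

Call $j$ large if $x_j\geqslant2\sigma$. For such $j$,

$$\log P^+(p_j-1)\gg e^{x_j}/x_0,\tag{4.2}$$

and in particular $P^+(p_j-1)>S$. Fix the primes $p_j$ for which $j$ is not large. Fix also the set $J$ of large $j$ with $p_j\nmid n$. It contains 0 and can be chosen in at most $2^h$ ways.

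For $j\in J$ write $p_j-1=f_jw_j$, where $P^+(f_j)\leqslant S<P^-(w_j)$. For large $j\notin J$, cancel $p_j-1$ from both sides of (4.1). This gives

$$fw=c\prod_q(q-1),\qquad w=\prod_{j\in J}w_j,\qquad f=d\prod_{j\in J}f_j\prod_{j\text{ not large}}(p_j-1).$$

Here $q$ runs over the uncancelled prime factors of $n$, and $c=n/\prod_{r\mid n}r$. No $q$ equals a $p_j$ with $j\in J$. By our exclusions, $w$ is square-free and coprime to $fc$. Also $\log\tau(f)\ll(h+1)\sigma$.

Put $T=4(h+1)$. Order the primes $q$ with $(q-1,w)>1$ as $q_1,q_2,\ldots$, so that the primes $\varpi_b=P^+((q_b-1,w))$ decrease. Retain the first $T$ of them, or all if there are fewer. Assign a prime factor of $w$ to block $b$ if it divides a retained $q_b-1$, and otherwise to one extra block.

Let $\beta_1=x_0+1$, and let $\beta_b=\lceil\log_2\varpi_b\rceil$ for the other retained $b$. By (4.2), $\log\varpi_b\gg e^{\beta_b}/x_0$ in every case. Define

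$$\kappa(v)=\#\{j\in J:x_j\geqslant v\},\qquad t(v)=\#\{b:\beta_b\geqslant v\}.$$

Put $t^*(v)=t(v)$ if $t(v)<T$, and $t^*(v)=T+1$ otherwise. Once the $\beta_b$ are fixed, a prime $\varpi\mid w$ has $t^*(\log_2\varpi)$ possible blocks. Applying normality on each of the $O(T)$ intervals where $t^*$ is constant, we obtain

$$\prod_{\varpi\mid w}t^*(\log_2\varpi)\leqslant e^{I+O(\Delta)},\qquad I=\int_0^{x_0}\kappa(v)\log t^*(v)\,dv.\tag{4.3}$$

Call the primes $P^+(w_j)$ and the retained $\varpi_b$ *marked*. Fix the $\beta_b$ and the number of marked primes. With the marked primes listed in decreasing order, fix the index $j$ and the block of each. Given the $f_j$, fix also the divisors $(q_b-1,f)$ of $f$. All these data can be chosen in $e^{O(\Delta)}$ ways.

A tuple $(p_j)_{j\in J}$ has probability at most $\prod_{j\in J}O(e^{x_j})/(f_jw_j)$. By (4.3), this is at most

$$\exp\Big\{I+\sum_{j\in J}x_j+O(\Delta)\Big\}\prod_{j\in J}\frac1{f_j}\prod_{\varpi\text{ unmarked}}\frac1{\varpi\,t^*(\log_2\varpi)}\prod_{\varpi\text{ marked}}\frac1\varpi.\tag{4.4}$$

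We sum (4.4) first over the marked primes, beginning with the largest and keeping the other variables fixed. The primality of $p_j$ is used only in the sum over $P^+(w_j)$, and that of $q_b$ only in the sum over $\varpi_b$. By Lemma 2.1 and (4.2), the sum of $1/\varpi$ is at most $x_0^{O(1)}$ times the following quantity:

- $e^{-2x_j}$ if $\varpi$ is $P^+(w_j)$ only, since $\varpi$ then lies in an interval whose endpoints have bounded ratio;
- $e^{-\beta_b}$ if $\varpi$ is $\varpi_b$ only;
- $e^{-2x_j-\beta_b}$ if $\varpi$ is both, the two linear forms being distinct because $p_j\ne q_b$.

Next sum over the unmarked primes, their indices and their blocks, and over the $f_j$. The number of possible blocks cancels the factor $t^*$, so this sum is at most

$$\prod_{j\in J}\ \prod_{\varpi\leqslant2P_j}(1-1/\varpi)^{-1}\leqslant\exp\Big\{\sum_{j\in J}x_j+O(h+1)\Big\}.$$

Since $\sum\beta_b\geqslant\int_0^{x_0}t(v)\,dv$, the total is at most

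$$\exp\Big\{\int_0^{x_0}(\kappa\log t^*-t)\,dv+O(\Delta)\Big\}.$$

The integrand is at most $\kappa\log\kappa-\kappa$. When $t^*=t$ this is the inequality $\log(t/\kappa)\leqslant t/\kappa-1$, and when $t=T$ it follows from $T\geqslant4\kappa$. Finally, if $J=\{0<j_1<j_2<\cdots\}$, then

$$\int_0^{x_0}(\kappa\log\kappa-\kappa)\,dv=-x_0+\sum_{i\geqslant1}a_ix_{j_i}\leqslant-x_0+\sum_{i=1}^ha_ix_i.\qquad\square$$

LEMMA 4.2. *Let $\sigma$ be large, and let $\mathscr D$ be a set of totients $d$ with $A(d)=k$, $d^2\leqslant\exp\exp\sigma$ and $\tau(d)\leqslant e^\sigma$. For a suitable absolute constant $C_2$ and all $x$ with $\log_2x\geqslant C_2\sigma$,*

$$V_k(x)\geqslant e^{-O(\log^2\sigma)}\,V(x)\sum_{d\in\mathscr D}\frac1d.$$

*Proof.* Put $M=\lceil5\log\sigma\rceil$ and $R=\max(0,L-M)$. Suppose first that $R\geqslant1$. Let $\mathscr T$ be the part of $\mathscr S_R$ on which

$$\theta_i\geqslant\varrho^{-0.9(L-i)},\quad x_i\leqslant\varrho^{-1.1(L-i)}\quad(0\leqslant i\leqslant R),\qquad x_i\geqslant x_{i+1}+4\quad(0\leqslant i<R).\tag{4.5}$$

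We claim that $\mathscr T$ has volume $\gg G_R$. For $i\geqslant1$, the projection of $\mathscr S_R$ along the coordinate $\theta_i$ has volume $G_RRg_i/\ell\ll\varrho^{L-i}G_R$. Hence the points with $\theta_i<\varrho^{-0.9(L-i)}$, or with $i<R$ and $|x_i-x_{i+1}|<4$, form a proportion $O(\varrho^{0.1(L-i)})$ of $\mathscr S_R$. The same holds for $i=0$, on projecting along $\theta_1$.

The mean of $\theta_j$ on $\mathscr S_R$ is $\ell/((R+1)g_j)$. Since $L/(R+1)\leqslant M\leqslant L-i$, the mean of $x_i$ is $O((L-i)^2\varrho^{-(L-i)})$. So the upper bound for $x_i$ in (4.5) fails on a proportion $O((L-i)^2\varrho^{0.1(L-i)})$. The sum of all these proportions is small because $M$ is large, and the claim follows from Lemma 2.4.

Consider the boxes $\prod_{i=1}^R(P_i,2P_i]$, with each $P_i$ a power of 2, whose images under $\log_2$ meet $\mathscr T$. By the prime number theorem and the rapid growth of the $P_i$, the sum of $\prod1/(p_i-1)$ over the prime tuples in these boxes is $\gg G_R$. By (4.5), $\prod2P_i\leqslant x^{1/10}$.

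Fix $d\in\mathscr D$. Adjoin to each tuple every prime $p_0$ for which $x/2<d\phi(n)\leqslant x$, where $n=p_0\cdots p_R$. Then $p_0>x^{1/2}$, and we obtain

$$\gg\frac{xG_R}{d\log x}\tag{4.6}$$

integers $n$.

Call $n$ good if it divides every preimage of $d\phi(n)$. If $n$ is not good, take a preimage $n'$ not divisible by $n$, and the least $i$ with $p_i\nmid n'$. The primes $p_0,\ldots,p_{i-1}$ exceed every prime factor of $d\prod_{j\geqslant i}(p_j-1)$, so each divides $n'$ exactly once. Removing them gives the event of Lemma 4.1 for $p_i,\ldots,p_R$.

Apply that lemma within one box, with $h=R-i$, $x_j=\log_2P_j$, and $\sqrt{x_i}\geqslant\sigma$ in place of $\sigma$. For $i=0$, first split the range of $p_0$ into $O(R)$ dyadic intervals. Passing from uniform measure to the count of integers $n$ costs a factor $O(4^h)$. Passing from a point of $\mathscr T$ to the corner of the box changes $\theta_i$ by $O((L-i)^2)$. The proportion of $n$ failing at the index $i$ is therefore

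$$\ll4^{L-i}\Big(x_i^6e^{-\sqrt{x_i}/6}+\exp\big\{-\varrho^{-0.9(L-i)}+O\big((L-i)^3\varrho^{-0.825(L-i)}\big)\big\}\Big).$$

Since $x_i\gg\varrho^{-0.9(L-i)}$ and $L-i\geqslant M$, the sum over $i$ is less than $1/2$. Thus (4.6) also counts good $n$.

If $R=0$, take $n=p_0$. The same conclusion follows from Lemma 4.1 with $h=0$ and with $\max(\sigma,\sqrt{x_0})$ in place of $\sigma$, provided $C_2$ is large.

In both cases the prime factors of $n$ exceed $1+\max\mathscr D$. For good $n$, the preimages of $d\phi(n)$ are therefore exactly the numbers $nn''$ with $\phi(n'')=d$. Hence $A(d\phi(n))=k$. Moreover, the value $d\phi(n)$ determines $n$, as the part of any preimage composed of primes above $1+\max\mathscr D$. So distinct pairs $(d,n)$ give distinct totients. Sum (4.6) over $d$, and apply (2.2) and Lemma 2.4. □

To prove Theorem 1, apply Lemma 3.1 with $s=\max(s_0,\lceil\sqrt{\log k}\rceil)$, where $s_0$ is a large absolute constant. Then apply Lemma 4.2 with $\sigma$ a large constant multiple of $s$. Since $s^2\ll\log k$, the theorem follows. □

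## 5. Proof of Theorem 2

We may assume that $\lambda=\log k$ is large. Put $U=\lambda^4$. We show that, with few exceptions, totients have all their preimages in a set of at most $e^{O(\sqrt\lambda)}V(x)$ integers.

Write $n=\prod_{j\geqslant0}q_j^{e_j}$ with $q_0>q_1>\cdots$, and put $n_i=\prod_{j\geqslant i}q_j^{e_j}$. Let $x_j=\max(0,\log_2q_j)$, with $x_j=0$ if $q_j$ does not exist. When $u=\log_2\phi(n)$ is large, call $n$ *regular* if

$$q_0\geqslant\phi(n)^{1/5},\qquad\sum_{1\leqslant j\leqslant\log^2u}a_jx_j\leqslant u+u^{9/10}.\tag{5.1}$$

The next lemma follows the method of [6, §4].

LEMMA 5.1. *For large $y$, the number of totients $m\in(y/2,y]$ with an irregular preimage is*

$$\ll\frac y{\log y}\exp\{-(\log_2y)^{1/3}\}.$$

*Proof.* Put $u=\log_2y$, $H=\lfloor\log^2u\rfloor$ and $S=\exp\exp\sqrt u$. By Lemma 2.3, we may assume that all prime factors of all preimages of $m$ are $S$-normal.

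Suppose the second inequality in (5.1) fails for a preimage. Fix $\lfloor x_1\rfloor,\ldots,\lfloor x_H\rfloor$, in at most $(u+2)^H$ ways. Put $\kappa(v)=1$ for $v\leqslant\sqrt u$, and otherwise

$$\kappa(v)=1+\#\{1\leqslant j\leqslant H:\lfloor x_j\rfloor\geqslant v\}.$$

Let $F$ be the completely multiplicative function with $F(\varpi)=\kappa(\log_2\varpi)$. Normality of $q_0,q_1,\ldots$ gives

$$\log F(m)\geqslant\int\kappa\log\kappa\,dv-O(H^3u^{3/4}).$$

On the other hand, $F$ is the convolution of 1 with a nonnegative function, so

$$\sum_{m\leqslant y}F(m)\leqslant y\prod_\varpi\Big(1+\frac{F(\varpi)-1}{\varpi-F(\varpi)}\Big)\leqslant y\exp\Big\{\int(\kappa-1)\,dv+O(H)\Big\}.$$

Also

$$\int(\kappa\log\kappa-\kappa+1)\,dv\geqslant\sum_{j=1}^Ha_jx_j-O(H^2\sqrt u).$$

The number of such $m$ is therefore at most $y\exp\{-u-u^{9/10}+O(H^3u^{3/4})\}$.

Now suppose only the first inequality in (5.1) fails. Since $a_1+a_2+a_3>5/2$, we have $x_3\leqslant u/2$. As $q_0<m^{1/5}$, either $\phi(n_3)>m^{1/5}$, or $q_j^{e_j-1}>m^{1/15}$ for some $j\leqslant2$.

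In the first case $m$ has a divisor above $m^{1/5}$ with no prime factor above $\exp\sqrt{\log y}$, and Rankin's bound gives $O(y/\log^2y)$ values of $m$. In the second case $m$ is divisible by some $\phi(q^e)>m^{1/15}$ with $e\geqslant2$, which gives $O(y^{39/40})$ values. □

LEMMA 5.2. *The integers $n$ with no prime factor above $\exp\exp(2U)$ contain a set $\mathscr G$ with*

$$\sum_{n\in\mathscr G}\frac1{\phi(n)}\leqslant e^{O(\sqrt\lambda)},$$

*such that the distinct totients of the remaining integers have reciprocal sum at most $e^{-\lambda+O(\sqrt\lambda)}$.*

*Proof.* Let $\theta$ run over the numbers $2^i\sqrt\lambda\leqslant2U$ with $i\geqslant0$. With $C_3$ a large constant, put $K_\theta=2\lceil C_3\max(1,\lambda/\theta)\rceil$. Let $\mathscr G$ consist of those $n$ which, for every $\theta$, have fewer than $K_\theta$ distinct prime factors $q$ with $\theta<\log_2q\leqslant2\theta$. Then

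$$\sum_{n\in\mathscr G}\frac1{\phi(n)}\ll e^{\sqrt\lambda}\prod_\theta\ \sum_{j<K_\theta}\frac{(\theta+1)^j}{j!}.$$

For $\theta\leqslant\lambda$, the inner sum is at most

$$4^{iK_\theta}\exp\{4^{-i}(\theta+1)\}\leqslant\exp\{O((i+1)2^{-i}\sqrt\lambda)\}.$$

For each of the $O(\log\lambda)$ other values of $\theta$, it is $\lambda^{O(1)}$. This proves the first assertion.

If $n\notin\mathscr G$, take the largest $\theta$ at which the condition fails. Write $n=n'n''$, where $n'$ is the part of $n$ composed of primes above $\exp\exp(2\theta)$. Then $n'\in\mathscr G$, and $d=\phi(n'')$ has no prime factor above $\exp\exp(2\theta)$.

A prime $q$ with $\theta<\log_2q\leqslant2\theta$ and $\Omega(q-1)<\theta/2$ is not $S$-normal for $S=\exp\exp(\theta/100)$. By Lemma 2.3, the sum of $1/(q-1)$ over these primes is at most $e^{-\theta/700}$. Either $n''$ is divisible by $K_\theta/2$ of them, or $\Omega(d)\geqslant K_\theta\theta/4$. In the latter case we use the weight $(3/2)^{\Omega(d)}$. The reciprocal sum of the possible $d$ is thus

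$$\ll e^{2\theta-K_\theta\theta/1400}+e^{3\theta}(3/2)^{-K_\theta\theta/4}\ll e^{-\lambda}.$$

Summing over $n'$ and $\theta$ completes the proof. □

*Proof of Theorem* 2. There are $O(x\log_2(10x))$ integers $n$ with $\phi(n)\leqslant x$, and $V(x)\gg x/\log2x$. This settles the case $x\leqslant\exp\exp\sqrt\lambda$, so suppose $\ell>\sqrt\lambda$. After discarding $O(x/(k\log x))$ totients, we write every preimage of every remaining $m\leqslant x$ as

$$n=q_0^{e_0}\,bt,\qquad b=n_1/n_{R+1},\qquad t=n_{R+1},\qquad q_0>x^{1/U^2},\tag{5.2}$$

with $R$ defined as follows.

If $\ell\leqslant U+1$, discard the $O(xe^{-U^2/2})$ integers $m\leqslant x$ with no prime factor above $x^{1/U^2}$, and take $R=0$.

If $\ell>U+1$, discard the $m\leqslant\sqrt x$ and, by Lemma 5.1, the $m$ with an irregular preimage. Let $R\geqslant0$ be maximal such that $x_i\geqslant U$ and $n_i$ is regular for all $1\leqslant i\leqslant R$.

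In both cases, either $t$ has no prime factor above $\exp\exp(2U)$, or $t$ is irregular with $\log_2\phi(t)\geqslant U$. By Lemmas 5.1 and 5.2,

$$\sum_{d\in\{\phi(t):\ t\notin\mathscr G\}}\frac1d\leqslant e^{-\lambda+O(\sqrt\lambda)},\tag{5.3}$$

where $t$ runs over the numbers occurring in (5.2).

We next show that the numbers $b$ occurring in (5.2) satisfy

$$\frac x{\log x}\sum_b\frac1{\phi(b)}\ll V(x).\tag{5.4}$$

This is trivial if $\ell\leqslant U+1$. Otherwise fix $R$ and redefine $x_0=\ell$. Regularity of $n_i$ gives

$$\sum_{1\leqslant j\leqslant\log^2(x_i-1)}a_jx_{i+j}\leqslant x_i+2x_i^{9/10}\qquad(0\leqslant i\leqslant R).$$

In particular $x_{i+3}\leqslant x_i/2$, so $x_i\geqslant2^{(R-i)/3-1}U$. The sum on the left therefore includes every $j\leqslant R-i$.

Consider the unit lattice cube containing $(x_1,\ldots,x_R)$. Every point $(x_1',\ldots,x_R')$ of it satisfies, with $x_0'=\ell$,

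$$\sum_{j=1}^{R-i}a_jx_{i+j}'\leqslant\xi_ix_i',\qquad\xi_i=1+2^{-(R-i)/30}.$$

As in [6, Lemma 3.2], the map $x_i'\mapsto x_i'/(\xi_0\cdots\xi_{i-1})$ sends these cubes into $\mathscr S_R$. Their number is thus at most $G_R\prod\xi_i^{R-i}\ll G_R$. By Mertens' theorem, each cube contributes at most $\prod_i(1+O(e^{-x_i}))\ll1$ to $\sum1/\phi(b)$. Summing over $R$ and using (2.2) and Lemma 2.4, we obtain (5.4).

Given $\phi(b)$ and $\phi(t)$, the prime power $q_0^{e_0}$ in (5.2) can be chosen in

$$\ll\frac{U^2x}{\phi(b)\phi(t)\log x}$$

ways. By (5.3) and (5.4), at most $k^{-1}e^{O(\sqrt\lambda)}V(x)$ totients have a preimage with $t\notin\mathscr G$. By Lemma 5.2 and (5.4), the other undiscarded totients have at most $e^{O(\sqrt\lambda)}V(x)$ preimages altogether. At most $k^{-1}e^{O(\sqrt\lambda)}V(x)$ of them can have multiplicity at least $k$, and the theorem follows. □
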